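# Torsion and smooth rigidity for locally symmetric manifolds of compact type

Claude

*Autonomous unpublished manuscript*

## § 0 Introduction

A space form of a simply connected symmetric space $X$ is a quotient $\Gamma\backslash X$ by a discrete group of isometries acting freely. When $X$ is of noncompact type, Mostow's theorem says that, surfaces and scaling aside, a closed irreducible space form is determined by its fundamental group. When $X$ is compact this group is finite and cannot do as much, but one may ask whether the smooth manifold determines the metric. For lens spaces this was proved, by means of torsion, by Reidemeister and Franz [Fr], and for all spherical space forms by de Rham [dR].

The space forms of the other compact symmetric spaces were studied by Wolf [Wo]. Köhler [K] computed the equivariant torsion of these spaces for the connected group of isometries (see also Bunke [Bu]). Among the irreducible ones it is nonzero only for the odd-dimensional Grassmannians and $SU(3)/SO(3)$, and he extended de Rham's theorem to their quotients by finite subgroups of the connected group. Torsion is silent on the remaining spaces, and to our knowledge the general question has stayed open. In this paper we answer it for every compact $X$ that has infinitely many space forms.

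Throughout, $X=G/K$ is a compact simply connected symmetric space with the Killing metric, and $G$ is the universal cover of the connected isometry group. Put
$$\delta(X)=\operatorname{rank}G-\operatorname{rank}K .$$
There are infinitely many space forms exactly when $\delta(X)\ge1$, that is, when the Euler characteristic of $X$ vanishes. Call $X$ *rigid* if any two diffeomorphic space forms of $X$ are isometric. Our main result (Theorem 6.2) is that, for $\delta(X)\geq 1$,
$$X\ \text{is rigid}\iff X=SU(3)/SO(3)\ \text{ or }\ X=SO(k+l)/SO(k)\times SO(l),\quad k,l\ \text{odd},\ k\ne l .$$
The "if" part is essentially Köhler's theorem, and what is new is that the list is complete. The Grassmannians with $k=l$ are not on it, although their torsion is nonzero.

When $\delta(X)\ge2$ we prove much more than the existence of counterexamples. First, two free cyclic actions in the connected isometry group are smoothly conjugate as soon as their primary components are conjugate in that group (Theorem 3.3). For example, with $\zeta=e^{2\pi i/6}$, the manifolds
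$$\langle\operatorname{diag}(1,\zeta,\zeta^{-1})\rangle\backslash SU(3)\qquad\text{and}\qquad\langle\operatorname{diag}(\zeta,\zeta^2,\zeta^3)\rangle\backslash SU(3)$$
are diffeomorphic and not isometric. Secondly, for irreducible $X$, generic cyclic actions whose order has only large prime factors are classified up to smooth conjugacy by the values of at most two invariant polynomials (Theorem 4.2). Thus a simply connected compact simple Lie group of rank $l\ge2$ has about $p^{2l-1}$ space forms with fundamental group of large prime order $p$, and all but a proportion $O(1/p)$ of them belong to at most two diffeomorphism types (Corollary 4.3).

Some special cases have appeared before. For $SU(3)$, counterexamples can be extracted from the diffeomorphic Aloff–Wallach spaces of Kreck and Stolz [K-S] by passing to circle bundles. Quotients of products of two spheres were treated by surgery in [Kw-S] and [F-T]. The principle on which we rely, that torsion and eta invariants cancel when $\delta(X)\ge2$, is due in the noncompact setting to Moscovici and Stanton [M-S;I], [M-S;II], and in the compact setting to Köhler [K] and Goette [Go].

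The vanishing statements are proved in §1 in the form we need. In §2 equivariant maps are assembled one prime at a time, and in §3 they are deformed into diffeomorphisms. The classification for large primes occupies §4, and the Grassmannians with $k=l$ occupy §5. The main theorem is deduced in §6. We do not decide the case $\delta(X)=0$, where each $X$ has only finitely many space forms; it is discussed in §7.

## § 1 Torsion and eta invariants

Let $n=\dim X$, let $I$ be the isometry group, $I_0$ its identity component and $T\subset I_0$ a maximal torus. Let $o$ be the base point and $\mathfrak p=T_oX$. Two space forms are isometric (resp. diffeomorphic) exactly when their groups are conjugate in $I$ (resp. in $\operatorname{Diff}(X)$).

We recall some facts from Cartan's classification (see [Wo, Ch. 8]). The number $\delta$ is additive under products. The irreducible spaces with $\delta=1$ are
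$$X_{k,l}=SO(k+l)/SO(k)\times SO(l)\quad(k,l\ \text{odd},\ k+l\ge4),\qquad SU(3)/SO(3).\tag{1.1}$$
Here $I_0=SO(k+l)$, resp. $SU(3)$. Except for $X_{k,k}$, the group $I$ is $O(k+l)$, resp. the extension of $SU(3)$ by complex conjugation, and the second component contains the geodesic symmetry. The irreducible spaces with $\delta\ge2$ are the simple groups of rank at least two and
$$SU(l)/SO(l)\ (l\ge5),\qquad SU(2l)/Sp(l)\ (l\ge3),\qquad E_6/F_4,\qquad E_6/PSp(4).\tag{1.2}$$
In particular $\delta(X)\ge 2$ implies $n\ge6$. The isotropy groups of $T$ have dimension at most $\operatorname{rank}K$, so every $T$-orbit has dimension at least $\delta(X)$.

Let $\Gamma\subset T$ be a finite cyclic group acting freely on $X$, and let $\chi\neq1$ be a character of $\Gamma$. Since $\Gamma$ acts trivially on $H^*(X;\mathbb C)$, the flat line bundle defined by $\chi$ is acyclic. We write $\tau_\chi$ for the absolute value of its Reidemeister torsion [Mi]. The next lemma is a special case of the results of [K] and [Bu].

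**Lemma 1.1.** *(i) If $\delta(X)\ge2$, then $\tau_\chi(\Gamma\backslash X)=1$.*

*(ii) If $\delta(X)=1$ and $T$ has finitely many one-dimensional orbits $O_j$, then $\tau_\chi(\Gamma\backslash X)=\prod_j\tau_\chi(\Gamma\backslash O_j)$.*

*Proof.* By [Ws] there is a $T$-invariant function whose critical set is a finite union of nondegenerate orbits. Filter $\Gamma\backslash X$ by its sublevel sets. Torsion is multiplicative, and a critical orbit $O$ of index $i$ contributes the $(-1)^i$-th power of the torsion of the torus $\Gamma\backslash O$ with coefficients in $\chi\otimes\varepsilon$. Here $\varepsilon$ is the orientation character of the negative bundle.

The character $\chi\otimes\varepsilon$ is nontrivial. This is clear if $\varepsilon$ is nontrivial on $O$. Otherwise the connected group $T$ preserves an orientation of the negative bundle, so $\varepsilon$ is trivial on $\Gamma\backslash O$. We can therefore write $\Gamma\backslash O=S^1\times T'$, with $T'$ a torus and with nontrivial holonomy along $S^1$. The torsion is that of $S^1$ raised to the Euler characteristic of $T'$, hence equals $1$ if $\dim O\ge2$. This proves (i).

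In case (ii), the connected isotropy group of $O_j$ fixes no nonzero normal vector, because $O_j$ is isolated among one-dimensional orbits. Hence $O_j$ is critical and its negative bundle has an invariant complex structure. So $i$ is even and $\varepsilon=1$. ■

**Corollary 1.2.** *Let $\delta(X)\ge2$, and let a finite cyclic group $\Gamma$ act freely on $X$ in two ways through $I_0$. A homotopy equivalence between the quotients which is covered by an equivariant map is simple.*

*Proof.* Since $SK_1(\mathbb Z\Gamma)=0$ (see [Ol]), the Whitehead torsion is represented by a unit $v=\sum v_g\,g$ of $\mathbb Z\Gamma$. For $\chi\ne1$ the number $|\chi(v)|$ is the ratio of the two torsions $\tau_\chi$, hence is $1$. It is also $1$ for $\chi=1$. Parseval's identity gives $\sum v_g^2=1$, so $v\in\pm\Gamma$. ■

Now let $n$ be odd, and let $D$ be the odd signature operator on forms of even degree. In each degree it is a constant multiple of $*d-d*$, and $D^2=\Delta$. For an orientation-preserving isometry $g$, the invariant $\eta_g$ is the value at $s=0$ of
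$$\frac1{\Gamma(\frac{s+1}2)}\int_0^\infty t^{(s-1)/2}\operatorname{Tr}(gDe^{-t\Delta})\,dt .$$
We shall need it outside $I_0$ as well. For a component $C$ of $I$, let $\delta(C)$ be the least dimension of the fixed space $\mathfrak p^k$, for $k\in C$ fixing $o$. Thus $\delta(I_0)=\delta(X)$.

**Lemma 1.3.** *If $C$ preserves the orientation and $\delta(C)\ge2$, then $\eta_g=0$ for all $g\in C$.*

*Proof.* We follow the cancellation argument of [M-S;I]; compare [Go]. Let $I^+$ be the group of orientation-preserving isometries, $K^+$ the stabilizer of $o$ in it, and $\sigma$ the representation of $K^+$ on $\Lambda^{\rm ev}\mathfrak p_{\mathbb C}$. Regard forms as $\sigma$-equivariant functions on $I^+$. Then $D=\sum_j c(e_j)R(e_j)$, where $(e_j)$ is an orthonormal basis of $\mathfrak p$, $R$ is differentiation on the right, and $c$ is the symbol of $D$.

The Laplacian is given by the Casimir operator. Hence $ge^{-t\Delta}$ is left convolution by a translate $f$ of the heat kernel of $I_0$, and $f$ is supported in $C$. For suitable Haar measures,
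$$\operatorname{Tr}(gDe^{-t\Delta})=\sum_j\int_{I_0}\int_{K^+\cap C}\frac{d}{ds}\Big|_{s=0}f\big(x\exp(se_j)kx^{-1}\big)\ \operatorname{tr}\big(c(e_j)\sigma(k)\big)\,dk\,dx .$$
Since $\dim\mathfrak p^k\ge2$, there is a unit vector $v\in\mathfrak p^k$ orthogonal to $e_j$. The reflection in $v^\perp$ commutes with $k$ and with exterior multiplication by $e_j$, and it anticommutes with $*$. It therefore conjugates $c(e_j)\sigma(k)$ into its negative, and the integrand vanishes. ■

## § 2 Assembling equivariant maps

From now on $\Gamma=\mathbb Z/m$ unless otherwise stated. For any prime $p$ we let $\Gamma_p$ be its Sylow subgroup, which is trivial if $p\nmid m$. A map is called a *$p$-equivalence* if it induces an isomorphism on homology with coefficients in $\mathbb Z_{(p)}$. The transfer gives the following fact.

**Lemma 2.1.** *A regular covering of degree prime to $p$, whose deck transformations are homotopic to the identity, is a $p$-equivalence.* ■

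The next construction is in the spirit of Zabrodsky's mixing of homotopy types [Z].

**Proposition 2.2.** *Let $Y$ be a closed connected manifold with a smooth torus action, and let $\Gamma$ be a cyclic subgroup of the torus acting freely. Let $Z$ be a simply connected manifold or a connected Lie group, on which $\Gamma$ acts by maps homotopic to the identity. Suppose given, for each $p\mid m$, a $\Gamma_p$-map $\phi_p:Y\to Z$, and suppose that all $\phi_p$ are homotopic as ordinary maps. Then there is a $\Gamma$-map $\phi:Y\to Z$ which is $\Gamma_p$-homotopic to $\phi_p$ for each $p\mid m$.*

*Proof.* Put $M=\Gamma\backslash Y$ and $M_p=\Gamma_p\backslash Y$. Let $P$ be the union along $Y$ of the mapping cylinders of the maps $Y\to M_p$, $p\mid m$. By Lemma 2.1, $H_*(M_p,Y)$ is a finite $p$-group, and it maps isomorphically onto the $p$-part of $H_*(M,Y)$. The latter group is finite, with no torsion prime to $m$. Since $H_*(P,Y)=\bigoplus_pH_*(M_p,Y)$, the natural map $P\to M$ is an isomorphism on integral homology.

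The $\Gamma$-maps $Y\to Z$ are the sections of the bundle $Y\times_\Gamma Z\to M$, and the $\Gamma_p$-maps are the sections of its pull-back to $M_p$. The $\phi_p$, together with homotopies to a common map, thus define a section over $P$. Replace $M$ by the mapping cylinder of $P\to M$. The space $Z$ is simple and $\Gamma$ acts trivially on its homotopy groups. So the obstructions to extending the section lie in the groups $H^{j+1}(M,P;\pi_jZ)$ with constant coefficients [St, §§32–34], and these vanish. ■

## § 3 The surgery obstruction

Let $n\ge5$, and let $\Gamma$ act freely on $X$ in two ways, the generator acting by isometries $a$ and $b$. Denote the quotients by $M$ and $M'$, and the quotients by $\Gamma_p$ by $M_p$ and $M'_p$. Suppose that $\tilde h:X\to X$ satisfies
$$\tilde h\circ a=b\circ\tilde h,\qquad \tilde h\simeq\mathrm{id}.\tag{3.1}$$
It induces homotopy equivalences $h:M\to M'$ and $h_p:M_p\to M'_p$.

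We recall what is needed from smooth surgery [Wa;I, Ch. 10]. With $\mathrm{G/O}$ the classifying space for normal invariants, put
$$\mathcal N(M')=[M',\mathrm{G/O}],\qquad \mathcal N_\partial(M')=[\Sigma M'_+,\mathrm{G/O}].$$
These are groups of a cohomology theory [B-V], so a $p$-equivalence induces isomorphisms on their localizations at $p$. Write $L_*$ for the simple surgery groups, and $B(M')\subset L_{n+1}(\Gamma)$ for the image of the obstruction homomorphism on $\mathcal N_\partial(M')$. The surgery exact sequence gives the following criterion.

**(S)** *If $h$ is simple, it is homotopic to a diffeomorphism if and only if its normal invariant $\nu(h)\in\mathcal N(M')$ vanishes and the obstruction $x\in L_{n+1}(\Gamma)$ of one, equivalently every, normal cobordism from the identity to $h$ lies in $B(M')$.*

Normal invariants pull back under coverings, and surgery obstructions are carried along by the transfer.

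For cyclic $\Gamma$ with trivial orientation character the surgery groups are as follows ([Wa;II], [H-T]; see also [M-W, Theorem 2.1]). The multisignature is injective on $L_0(\Gamma)$. On $L_2(\Gamma)$ it is a purely imaginary character, and its kernel is $L_2(1)=\mathbb Z/2$. Finally $L_1(\Gamma)=0$, while $L_3(\Gamma)$ is $\mathbb Z/2$ for even $m$ and $0$ for odd $m$.

For $n$ even put $A(\Gamma)=L_{n+1}(\Gamma)$. For $n$ odd let $A(\Gamma)\subset L_{n+1}(\Gamma)$ consist of the elements whose multisignature vanishes at all $g\ne1$. By the above, this is the direct summand $L_{n+1}(1)$. In every case the split inclusion $i:\Gamma_p\to\Gamma$ induces an isomorphism $A(\Gamma_p)_{(p)}\to A(\Gamma)_{(p)}$. Since $i^*i_*$ is multiplication by the index, we get:
$$\text{the transfer } i^*\text{ is injective on }A(\Gamma)_{(p)}.\tag{3.2}$$

For $n$ odd, the multisignature of $x$ is the equivariant signature of the $\Gamma$-covering of the normal cobordism. As $\Gamma$ acts freely there, the index theorem of [A-P-S], [Do] gives
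$$\operatorname{sign}(j,x)=\pm\big(\eta_{a^j}-\eta_{b^j}\big),\qquad 0\ne j\in\mathbb Z/m .\tag{3.3}$$
Applied to cobordisms from $M'$ to itself, this shows that $B(M')\subset A(\Gamma)$.

**Lemma 3.1.** *Suppose that $h$ is simple, $\nu(h)=0$ and $x\in A(\Gamma)$. If $M'_p\to M'$ is a $p$-equivalence and $h_p$ is homotopic to a diffeomorphism, then $x$ vanishes in $\big(A(\Gamma)/B(M')\big)_{(p)}$.*

*Proof.* By (S), $i^*x\in B(M'_p)$. The map $\mathcal N_\partial(M')_{(p)}\to\mathcal N_\partial(M'_p)_{(p)}$ is onto, so $B(M'_p)_{(p)}=i^*B(M')_{(p)}$. Now use (3.2). ■

The Pontryagin classes define a rational equivalence $\mathrm{G/O}\to\prod_{j\geq1} K(\mathbb Z,4j)$, whose homotopy fibre thus has finite homotopy groups. Fix an even integer $N_0$ divisible by the orders of these groups up to degree $n$, and by the order of the finite cokernel of $\pi_{n+1}(\mathrm{G/O})\to L_{n+1}(1)$. It depends only on $n$, and it annihilates $A(\Gamma)/B(M')$.

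**Proposition 3.2.** *Let $\delta(X)\ge2$ and $a,b\in I_0$, and let $\tilde h$ satisfy (3.1). Suppose that for each prime $p\mid m$ one of the following holds:*

*(i) $h_p$ is homotopic to a diffeomorphism;*

*(ii) $p\nmid N_0$, and $h$ preserves the Pontryagin classes with coefficients in $\mathbb Z_{(p)}$.*

*Then $h$ is homotopic to a diffeomorphism.*

*Proof.* For $p\nmid m$ condition (i) holds automatically, since $h_p=\tilde h$. As $b$ lies in a torus, $M'_p\to M'$ is a $p$-equivalence for every $p$. By Corollary 1.2, $h$ is simple.

In case (i), $\nu(h)$ pulls back to $\nu(h_p)=0$, so it vanishes in $\mathcal N(M')_{(p)}$. In case (ii), the stable bundle underlying $\nu(h)$ is the difference of the two tangent bundles, and its $p$-local Pontryagin classes vanish. Hence $M'\to(\mathrm{G/O})_{(p)}$ lifts to the localized fibre, which is $n$-connected. Again $\nu(h)$ vanishes at $p$. Thus $\nu(h)=0$.

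If $n$ is even, $x\in A(\Gamma)$ by definition. If $n$ is odd, this follows from (3.3) and Lemma 1.3. The class of $x$ in $A(\Gamma)/B(M')$ vanishes at $p$ by Lemma 3.1 in case (i), and by the choice of $N_0$ in case (ii). So $x\in B(M')$, and (S) applies. ■

**Theorem 3.3.** *Let $\delta(X)\ge2$, and let $a,b\in I_0$ generate free actions of $\mathbb Z/m$. Suppose that for each $p\mid m$ the $p$-primary components of $a$ and $b$ are conjugate by a diffeomorphism homotopic to the identity, for instance by an element of $I_0$. Then the same is true of $a$ and $b$.*

*Proof.* Apply Proposition 2.2 with $Y=(X,a)$ and $Z=(X,b)$ to the given diffeomorphisms. The resulting map satisfies (3.1) and condition (i) of Proposition 3.2. Lift to $X$ a homotopy from $h$ to a diffeomorphism. ■

*Example.* Let $a=\operatorname{diag}(1,\zeta,\zeta^{-1})$ and $b=\operatorname{diag}(\zeta,\zeta^2,\zeta^3)$, with $\zeta=e^{2\pi i/6}$, act on $SU(3)$ by left translation. Their squares are conjugate and so are their cubes, hence the quotients are diffeomorphic. Conjugation by an isometry either acts on the left translations by an automorphism or turns them into right translations. The second kind cannot carry $\langle a\rangle$ to $\langle b\rangle$, since $b$ is not central. Nor can the first, since all powers of $a$ have the eigenvalue $1$ and $b$ does not. So the quotients are not isometric.

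## § 4 Classification at large primes

In this section $X$ is irreducible and $\delta(X)\ge2$. Let $\theta$ be the involution of $G$ defining $K$, and let $\Lambda$ be the cocharacter lattice of a $\theta$-stable maximal torus of $G$. Each $\lambda\in\Lambda/m\Lambda$ defines an action of $\Gamma=\mathbb Z/m$, generated by $a_\lambda=\lambda(e^{2\pi i/m})$. A class $z\in H^{2j}(BG;\mathbb Z)$ gives an invariant polynomial on $\Lambda$. Its pull-back to $B\Gamma$ is $z(\lambda)u^j$, where $u$ is the standard generator of $H^2(B\Gamma;\mathbb Z)$.

Choose integral classes which are polynomial generators of $H^*(BG;\mathbb Q)$. We single out an invariant $F$, of polynomial degree $d$, as follows.

**(a)** $X=H$ is a simple group, $G=H\times H$, and $K=H$ is the diagonal. Let $q_1,q_2,\dots$ be generators for $H$, of degrees $2=d_1<d_2\le\cdots$. We take $q_i\otimes1$ and $1\otimes q_i$ as generators for $G$, and put
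$$F_i=q_i\otimes1-1\otimes q_i,\qquad F=F_1,\qquad d=2 .$$

**(b)** $X$ is one of the spaces (1.2). If $G$ is special unitary, put $Q=c_2$, $F=c_3$ and $d=3$. If $G=E_6$, let $Q$ and $F$ be the generators of degrees $2$ and $d=5$. All other generators have degree greater than $d$.

In both cases $F\circ\theta=-F$, so $F$ restricts to zero in $H^*(BK;\mathbb Q)$. By Cartan's theorem [G-H-V], $H^*(X;\mathbb Q)$ is the tensor product of an evenly graded algebra and an exterior algebra, the latter having one generator of degree $2j-1$ for each $\theta$-odd basic invariant of degree $j$. Hence
$$H^{t}(X;\mathbb Q)=0\ \text{ for odd }t<2d-1,\qquad H^{2d-1}(X;\mathbb Q)\cong\mathbb Q.\tag{4.1}$$

For $L=G$, and also for $L=H$ in case (a), the generators define a rational equivalence from $BL$ to a product of Eilenberg–MacLane spaces. Its fibre $\Phi_L$ is simply connected and has finite homotopy groups. We fix a multiple $N=N(X)$ of $N_0$ with the following properties, where $R=\mathbb Z[1/N]$.

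- The orders of the groups $\pi_j\Phi_L$, $j\le n+1$, divide $N$.
- $H^*(X;R)$ is free, and $F$ restricts to zero in $H^*(BK;R)$.
- In case (a), the $q_i$ generate $H^*(BH;R)$ up to degree $n$.
- In case (b), $p_1(\mathfrak p)$ is a unit multiple of the restriction of $Q$ in $H^4(BK;R)$.

The last condition can be met because $K$ is simple and both classes are definite quadratic forms.

Let $m$ be prime to $N$, and let $E=E_\lambda=E\Gamma\times_\Gamma X$. This is the pull-back of the bundle $\pi:BK\to BG$, with fibre $X$, under the based map $\alpha_\lambda:B\Gamma\to BG$ defined by $\lambda$. We thus have maps
$$c:(E,X)\to(B\Gamma,*),\qquad\kappa:E\to BK,\qquad\pi\kappa=\alpha_\lambda c .$$
Suppose that the action is free. Then $E$ is homotopy equivalent to the quotient $M_\lambda$, whose tangent bundle corresponds to $\kappa^*\mathfrak p$. By Lemma 2.1, $H_*(E,X)$ is finite of order prime to $N$, and it vanishes above degree $n+1$. We write $u^j$ also for its images in $H^{2j}(E,X)$ and $H^{2j}(E)$.

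If $f_0,f_1:E\to BL$ agree on $X$ and $z\in H^*(BL;\mathbb Z)$, the difference of the two pull-backs of a cocycle representing $z$ defines a class $D_z(f_1,f_0)\in H^*(E,X)$. It is natural in the target, it lifts $f_1^*z-f_0^*z$, and $D_z(f_2,f_0)=D_z(f_2,f_1)+D_z(f_1,f_0)$.

**Lemma 4.1.** *Fix $f_0:E\to BL$. The classes $D_z(f,f_0)$, with $z$ running over the chosen generators, can be prescribed arbitrarily, and they determine $f$ up to homotopy relative to $X$.*

*Proof.* This holds for maps into a product of Eilenberg–MacLane spaces. The obstructions to lifting a map, resp. a homotopy, to $BL$ relative to $X$ lie in $H^{j+1}(E,X;\pi_j\Phi_L)$, resp. $H^{j}(E,X;\pi_j\Phi_L)$. These groups vanish for $j\le n+1$ by coprimality, and for $j>n+1$ for reasons of dimension. ■

**Theorem 4.2.** *Let $m$ be prime to $N$, and let $\lambda,\mu\in\Lambda/m\Lambda$ be such that $F(\lambda)$ and $F(\mu)$ are units modulo $m$. Then $a_\lambda$ and $a_\mu$ generate free actions of $\mathbb Z/m$. They are conjugate in $\operatorname{Diff}(X)$ if and only if*
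$$F(\mu)=\pm F(\lambda)\qquad\text{and, in case (b),}\qquad Q(\mu)=Q(\lambda).$$

*Proof.* If a subgroup of prime order $p$ had a fixed point, it would be conjugate into $K$. Then $F$ would pull back to zero in $H^{2d}(B\mathbb Z/p;R)$, so $p$ would divide $F(\lambda)$. Hence the actions are free.

*Necessity.* We use coefficients in $R$. The spectral sequence of the pair $(E,X)$ has
$$E_2^{s,t}=H^s\big(B\Gamma,*;H^t(X)\big),$$
which is zero unless $s$ is even and $s\ge2$. A differential arriving at the position $(2j,0)$ must start from an odd $t\le2j-3$. By (4.1) there is none for $j\le d$. So $u^j$ has order exactly $m$ in $H^{2j}(E,X)$ for $1\le j\le d$.

The class $\pi^*F\in H^{2d}(BK,X)$ vanishes in $H^{2d}(BK)$, so it equals $\partial y$ for some $y\in H^{2d-1}(X)$. In $H^{2d}(E_\lambda,X)$ this gives $\partial y=F(\lambda)u^d$, and likewise for $\mu$. A conjugating diffeomorphism induces a map $(E_\lambda,X)\to(E_\mu,X)$ over $B\Gamma$, and by (4.1) it sends $y$ to $\pm y$. Therefore $F(\mu)=\pm F(\lambda)$.

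In case (b) we have $H^3(X)=0$, so $u^2$ has order $m$ also in $H^4(E)$. As $p_1(M_\lambda)$ is a fixed unit multiple of $Q(\lambda)u^2$, it follows that $Q(\mu)=Q(\lambda)$.

*Sufficiency.* Conjugation by the geodesic symmetry replaces $\mu$ by $\theta\mu$. This changes the sign of $F$ and preserves $Q$, so we may assume $F(\mu)=F(\lambda)$.

Let $E=E_\lambda$. In $H^{2d}(E;R)$ we have $F(\lambda)u^d=\kappa^*\pi^*F=0$, so $u^d=0$ in $H^{2d}(E)$. Multiplying by the relative class $u\in H^2(E,X)$ we obtain
$$u^j=0\ \text{ in } H^{2j}(E,X)\qquad\text{for all }j>d.\tag{4.2}$$
Note also that, for $z$ of polynomial degree $j$,
$$D_z(\alpha_\lambda c,\alpha_\mu c)=\big(z(\lambda)-z(\mu)\big)u^j.\tag{4.3}$$

We claim that there is a map $\kappa':E\to BK$, equal to $\kappa$ on $X$, such that $\pi\kappa'\simeq\alpha_\mu c$ relative to $X$, and such that $\kappa'^*\mathfrak p$ and $\kappa^*\mathfrak p$ have the same Pontryagin classes over $R$.

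In case (b) take $\kappa'=\kappa$. The classes (4.3) vanish for $Q$ and $F$ by hypothesis, and for the other generators by (4.2). So Lemma 4.1 applies.

In case (a) write $\lambda=(\lambda_1,\lambda_2)$ and $\mu=(\mu_1,\mu_2)$. By Lemma 4.1 we can choose $\kappa'$ with
$$D_{q_i}(\kappa',\kappa)=\big(q_i(\mu_1)-q_i(\lambda_1)\big)u^{d_i}.$$
Both $q_i\otimes1$ and $1\otimes q_i$ restrict to $q_i$ on $BK$. Adding (4.3) therefore gives
$$D_{q_i\otimes1}(\pi\kappa',\alpha_\mu c)=0,\qquad D_{1\otimes q_i}(\pi\kappa',\alpha_\mu c)=\big(F_i(\mu)-F_i(\lambda)\big)u^{d_i}.$$
The last class vanishes for $i=1$ by hypothesis and for $i>1$ by (4.2), so Lemma 4.1 provides the homotopy. Moreover $\kappa'^*q_i=\kappa^*q_i$ for all $i$, because $u^2=0$ in $H^4(E)$. This proves the claim.

By the covering homotopy property we may assume that $\pi\kappa'=\alpha_\mu c$. Then $(c,\kappa')$ is a map $E_\lambda\to E_\mu$ over $B\Gamma$ which is the identity on the fibre $X$. On the quotients it gives a map $h:M_\lambda\to M_\mu$ whose lift satisfies (3.1), and $h^*TM_\mu$ corresponds to $\kappa'^*\mathfrak p$. Thus condition (ii) of Proposition 3.2 holds for every $p\mid m$. ■

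In the next statement the implied constants depend only on $X$.

**Corollary 4.3.** *Let $r=\operatorname{rank}G$, and let $p$ be a sufficiently large prime. Up to isometry, $X$ has $\asymp p^{r-1}$ space forms with fundamental group $\mathbb Z/p$.*

*In case (a), all but $O(p^{r-2})$ of them fall into one diffeomorphism type if $p\equiv3 \pmod 4$, and into two if $p\equiv1\pmod 4$.*

*In case (b), the largest number of them having the same diffeomorphism type is $\asymp p^{r-2}$.*

*Proof.* For large $p$, every subgroup of $I$ of order $p$ is conjugate to some $\langle a_\lambda\rangle$, and so is represented by a point $[\lambda]\in\mathbb P^{r-1}(\mathbb F_p)$. Moreover,
$$\text{two subgroups of }T\text{ conjugate in }I\text{ are conjugate under the finite group }N_I(T)/T,\tag{4.4}$$
by the conjugacy of maximal tori in a centralizer. So each isometry class corresponds to a bounded number of points. Only $O(p^{r-2})$ points satisfy $F=0$, and all the others give free actions. This proves the first assertion, and we may discard the points with $F=0$.

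In case (a), Theorem 4.2 says that $M_\lambda$ and $M_\mu$ are diffeomorphic exactly when $F(\mu)/F(\lambda)$ is plus or minus a square. The quadratic form $F$ takes all values, which gives the count.

In case (b), the number $J=Q(\lambda)^d/F(\lambda)^2\in\mathbb F_p$ is a diffeomorphism invariant. Each equation $Q^d=JF^2$ defines a proper hypersurface of degree $2d$, which gives the upper bound. Conversely, the diffeomorphism type is determined by the orbit of the pair $(Q(\lambda),F(\lambda))$ under $(Q,F)\mapsto(t^2Q,t^dF)$, $t\in\mathbb F_p^\times$. There are $O(p)$ such orbits, which gives the lower bound. ■

## § 5 The middle Grassmannians

Let $k\ge3$ be odd, and let $X=X_{k,k}$ be the manifold of oriented $k$-planes in $\mathbb R^{2k}=\mathbb C^k$. The element $-1\in I_0=SO(2k)$ reverses the orientation of each plane. Let $\beta$ send $P$ to $P^\perp$, oriented so that $P\oplus P^\perp$ is positive. This isometry commutes with $SO(2k)$, and $\beta^2=-1$. So if $J$ denotes multiplication by $i$, both $\beta J$ and $-\beta J$ are involutions. They lie in the same component $C$ of $I$.

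**Lemma 5.1.** *Exactly one of $\pm\beta J$, to be denoted by $\iota$, has no fixed point. Moreover $\delta(C)\ge2$.*

*Proof.* A fixed point of either involution is a Lagrangian plane. The oriented Lagrangian planes form a connected manifold, on which one of the two involutions is the identity and the other reverses the orientation of each plane. This gives the first assertion.

Take $o=\mathbb R^k$, and identify $\mathfrak p$ with the real $k\times k$ matrices. The involution $-\iota$ fixes exactly the symmetric matrices, so it acts by transposition. The elements of $C$ fixing $o$ therefore act by $Z\mapsto A_1Z^tA_2$ with $A_1,A_2\in SO(k)$. After the substitution $Z=A_1W$, the fixed point equation reads $W=W^tA$ with $A=A_1^tA_2$.

Decompose $\mathbb R^k$ orthogonally into $(k-1)/2$ planes and a line, on each of which $A$ is a rotation. A solution is obtained by taking for $W$ a rotation with square $A$ on one summand, and zero on the others. Hence $\delta(C)\ge(k+1)/2\ge2$. ■

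Let $\omega=e^{2\pi i/3}$, and consider the following elements of $U(k)$:
$$\gamma=\operatorname{diag}(\omega,\dots,\omega),\qquad \gamma'=\operatorname{diag}(\bar\omega,\bar\omega,\omega,\dots,\omega).$$
They commute with $\iota$. Having no real eigenvalue, they leave no $k$-plane invariant. Hence $a=\iota\gamma$ and $b=\iota\gamma'$ generate free actions of $\Gamma=\mathbb Z/6$.

**Proposition 5.2.** *The space forms $M=\langle a\rangle\backslash X$ and $M'=\langle b\rangle\backslash X$ are diffeomorphic and not isometric.*

*Proof.* The centralizers of the two groups have Lie algebras $\mathfrak u(k)$ and $\mathfrak u(2)\oplus\mathfrak u(k-2)$. So the groups are not conjugate in $I$.

We have $\gamma'=y\gamma y^{-1}$, where $y\in SO(2k)$ is complex conjugation in the first two coordinates. Let the generator of $\Gamma$ act on $Z=SO(2k)$ by
$$g\mapsto bga^{-1}=J\gamma'\,g\,\gamma^{-1}J^{-1}.$$
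This map is homotopic to the identity. The subgroup $\Gamma_2$ fixes $1$, and $\Gamma_3$ fixes $y$. Apply Proposition 2.2 to these two constant maps on the sphere $Y=S^{2n+1}$ with the scalar action. Compose the result with a $\Gamma$-map $(X,a)\to Y$, which exists because $Y$ is $n$-connected. We obtain $\phi:X\to SO(2k)$ with $\phi(aP)=b\phi(P)a^{-1}$.

The map $\tilde h(P)=\phi(P)P$ satisfies (3.1). By construction $h_2$ is homotopic to the identity, and $h_3$ to the isometry induced by $y$. Since $\operatorname{Wh}(\mathbb Z/6)=0$, the map $h$ is simple.

The element $\gamma'$ lies in the connected group $U(k)$, which commutes with $\iota$. So $M'_2\to M'$ is a $p$-equivalence for $p\neq3$, and $\nu(h)$ vanishes at these primes. The double covering $M'_3\to M'$ induces an injection on $\mathcal N(\cdot)_{(3)}$ by the transfer, so $\nu(h)$ vanishes at $3$ as well. Thus $\nu(h)=0$.

As $n+1=k^2+1\equiv2\pmod 4$, the obstruction $x$ lies in $L_2(\Gamma,w)$, where $w$ is the orientation character. We claim that $x$ and $B(M')$ lie in the summand $L_2(1)=\mathbb Z/2$.

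Suppose first that $w$ is trivial. For even $j$ the isometries $a^j$ and $b^j$ are conjugate in $I_0$, so they have the same eta invariant. For odd $j$ they lie in $C$, and both invariants vanish by Lemmas 1.3 and 5.1. The claim then follows from (3.3).

Suppose next that $w$ is nontrivial. By [Wa;II, §2.4] and [H-T, §12], $L_2(\mathbb Z/2\times\mathbb Z/3,w)$ is the direct sum of $L_2(\mathbb Z/2,w)$ and a free abelian group detected by signatures. There are no signatures, since the involution of $\mathbb C\Gamma$ exchanges the factors belonging to $\chi$ and $w\chi$. Also $L_2(\mathbb Z/2,w)=L_2(1)$ by [Wa;I, Theorem 13A.1]. So the whole group is $L_2(1)$, which proves the claim.

The transfer to $\Gamma_2$ acts on $L_2(1)$ as multiplication by $3$, hence injectively. The proof of Lemma 3.1 with $p=2$ now gives $x\in B(M')$, and (S) applies. ■

## § 6 Torsion and rigidity

We first give a short proof of Köhler's theorem [K], in the form in which it is used.

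**Proposition 6.1.** *Let $X$ be one of the spaces (1.1). If two finite subgroups $\Gamma,\Gamma'\subset I_0$ act freely and are conjugate in $\operatorname{Diff}(X)$, then they are conjugate in $I$.*

*Proof.* Let $V$ be the standard representation of $I_0$. As a real $T$-module it is a sum of planes $V_1,\dots,V_s$, with characters $e_1,\dots,e_s$. We determine the one-dimensional $T$-orbits in $X$.

For $X_{k,l}$, an odd-dimensional subspace invariant under a subtorus of codimension one contains a nonzero fixed vector. So the subtorus is some $\ker e_j$, and the subspace is the sum of a line in $V_j$ and of $(k-1)/2$ other planes $V_i$. For each $j$ this gives $\binom{s-1}{(k-1)/2}$ circles, on which $T$ acts through $e_j$.

The space $SU(3)/SO(3)$ consists of the symmetric matrices $S\in SU(3)$, with the action $S\mapsto gSg^t$. A circle in $T$ fixing $S$ has weights symmetric under negation, so it is some $\ker e_j$. Its fixed set is a single circle, on which $T$ acts through $e_j^{-1}$.

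It follows that a cyclic subgroup of $T$ acting freely on $X$ also acts freely on the unit sphere of $V$. By Lemma 1.1(ii), the torsions $\tau_\chi$ of its quotient of $X$ are a fixed positive power of those of the corresponding lens space. By Franz's theorem ([Fr], [Mi, §12]), these numbers determine the real representation of the cyclic group on $V$.

A conjugating diffeomorphism identifies $\Gamma$ with $\Gamma'$, and so gives two representations $V$ and $V'$ of $\Gamma$. Applying the above to all cyclic subgroups, we see that they have the same character as real representations. For $X_{k,l}$ they are therefore conjugate in $O(k+l)\subset I$.

For $SU(3)/SO(3)$ we get $V\oplus\bar V\cong V'\oplus\bar V'$. If $V$ is irreducible, then $V'\cong V$ or $V'\cong \bar V$. Otherwise $V$ contains a character, which is faithful by freeness. Then $\Gamma$ is cyclic, $V=\bigoplus\chi_j$ and $V'=\bigoplus\chi_j^{\pm1}$. After replacing $V'$ by $\bar V'$ if necessary, at most one exponent is negative. Since both determinants are trivial, the corresponding character has $\chi_j^2=1$, so $V'\cong V$. In all cases the groups are conjugate in $I$. ■

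**Theorem 6.2.** *Let $X$ be a compact simply connected symmetric space of Euler characteristic zero. Any two diffeomorphic space forms of $X$ are isometric if and only if $X$ is $SU(3)/SO(3)$, or $SO(k+l)/SO(k)\times SO(l)$ with $k,l$ odd and $k\ne l$. Every other such $X$ has diffeomorphic, non-isometric space forms with cyclic fundamental group.*

*Proof.* Let $X$ be on the list. The geodesic symmetry acts by $(-1)^q$ on $H^q(X;\mathbb R)$, so its Lefschetz number is positive. Hence every isometry outside $I_0$ has a fixed point, and Proposition 6.1 shows that $X$ is rigid.

Let $X$ not be on the list. The case $X=X_{k,k}$ is Proposition 5.2. By (1.1) two cases remain: either $X$ is irreducible with $\delta(X)\ge2$, or $X=X_0\times X_1$ with $\dim X_0>0$ and $\delta(X_1)\ge1$. In both cases $\dim T\geq2$.

Choose a reflection $\rho$ in the Weyl group, belonging to the factor $X_0$ in the second case. Choose a cocharacter $\lambda$ of $T$ which is not an eigenvector of $\rho$, and which acts with finite isotropy groups on $X$, resp. on $X_1$. This only requires avoiding finitely many proper subspaces. For every large prime $p$, the elements $\lambda(e^{2\pi i/p})$ and $(\rho\lambda)(e^{2\pi i/p})$ are conjugate in $I_0$, and they generate distinct groups of order $p$ acting freely on $X$, resp. on $X_1$.

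Take $s$ such primes, choose one of the two elements for each, and multiply the chosen elements. We obtain generators of $2^s$ distinct cyclic subgroups of $T$, all acting freely. If $2^s>|N_I(T)/T|$, then by (4.4) two of them, say $\langle a\rangle$ and $\langle b\rangle$, are not conjugate in $I$.

In the first case $a$ and $b$ are smoothly conjugate by Theorem 3.3.

In the second case $a=(a_0,a_1)$ and $b=(b_0,a_1)$. Let the generator of the cyclic group act on $Y=X_1$ by $a_1$, and on the connected isometry group $Z$ of $X_0$ by $g\mapsto b_0ga_0^{-1}$. Each Sylow subgroup has a fixed point in $Z$. So Proposition 2.2 gives an equivariant map $\phi:X_1\to Z$, which we may take to be smooth. The diffeomorphism $(x_0,x_1)\mapsto(\phi(x_1)x_0,x_1)$ conjugates $a$ to $b$. ■

If $\delta(X)=0$, every element of $I_0$ has a fixed point. Together with Proposition 6.1 and the proof just given, this shows that Köhler's theorem is sharp.

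**Corollary 6.3.** *Let $X$ be irreducible. Diffeomorphic space forms $\Gamma\backslash X$ with $\Gamma\subset I_0$ are always isometric if and only if $\operatorname{rank}G-\operatorname{rank}K\le1$.* ■

## § 7 Closing remarks

**(1)** When $\delta(X)=0$, a group acting freely embeds in $I/I_0$. There are then only finitely many space forms, which for irreducible $X$ are described in [Wo, Ch. 9]. We do not know whether they are pairwise non-diffeomorphic. A test case is given by the quotients of the Grassmannian of $k$-planes in $\mathbb C^{2k}$ by the polarities of Hermitian forms of signature $(s,2k-s)$, $s<k$.

**(2)** Taking $\lambda_2=0$ in case (a) of §4 gives the homogeneous manifolds $\Gamma\backslash H$. By Theorem 4.2, if $H$ has rank $l\ge2$ and $p$ is a large prime, a single smooth manifold carries $\gg p^{\,l-1}$ pairwise non-isometric metrics which are both homogeneous and locally isometric to $H$.

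**(3)** The integer $N$ in Theorem 4.2 is defined through orders of homotopy groups, and we have not tried to make it small. Theorems 3.3 and 6.2 do not depend on it.
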